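# Non-ergodicity of the motion in steep dispersing potentials of any dimension, without corners or symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that steep repelling potentials close to smooth dispersing billiards have elliptic periodic orbits and KAM tori in every dimension $N\ge3$. For a prescribed Gaussian, exponential or power-law wall, this occurs at arbitrarily large steepness for a generic table in an open, $C^1$-dense set of finite-horizon tables. Each island is created by a single tangency.

**A particle bouncing between convex obstacles is the standard model of chaotic motion. Real walls are steep rather than hard, and softening a wall can create stable motion. In the plane, one grazing collision is enough. In higher dimensions a grazing collision focuses only one transverse direction, and the known stable orbits rely instead on highly symmetric corners. We show that one grazing collision can nevertheless stabilize all directions, provided the rest of the orbit brings them to it in turn. Saddle-focus orbits supply the necessary rotation. The resulting motion is close to that of $N-1$ uncoupled Hénon maps, so invariant tori fill a set of positive measure and ergodicity is lost.**

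## I. Introduction

Let $N\ge3$ and $n=N-1$. A *table* $D$ is the complement in $\mathbb R^N/\mathbb Z^N$ of finitely many disjoint convex scatterers with positively curved $C^\infty$ boundaries. We assume finite horizon: every line enters the interior of a scatterer. Such tables exist, even with balls as scatterers [1]. They form a Baire space $\mathcal B$ in the $C^\infty$ topology of support functions. We study the energy level $H=\frac12$ of

$$H=\tfrac12|p|^2+\sum_K V\big(Q_K(q)/\epsilon\big).\tag{1}$$

The sum runs over the scatterers lifted to $\mathbb R^N$, and $Q_K$ is the distance to $K$. The profile is fixed in advance:

$$V(Q)=Ae^{-Q^\beta}\ \ (\beta\ge1,\ A>\tfrac12)\qquad\text{or}\qquad V(Q)=AQ^{-\alpha}\ \ (\alpha>N,\ A>0).\tag{2}$$

In the plane, Turaev and Rom-Kedar showed that tangent periodic and homoclinic orbits [2,3], and certain corners [4], produce islands for arbitrarily small $\epsilon$. They conjectured that tables with tangent periodic orbits are dense, so that islands are typical. Osterman [5] obtained a partial result.

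For $N=3$, Rapoport and Rom-Kedar [6] found islands numerically, using the Gaussian profile and a symmetric corner of three spheres. With Turaev they then proved the existence of linearly stable orbits in symmetric corners of every dimension [7]. These results concern special geometries, tuned together with $\epsilon$. KAM tori are also known for repelling particles at high energy [8], which is a different limit.

Here we prove nonlinear stability for tables with no corners or symmetry, and for a fixed generic table in a large open set. By an *island* we mean a periodic orbit whose $2n$ nontrivial multipliers are simple and lie on the unit circle, together with a set of invariant tori of positive Liouville measure in a thin tube around it. A flow with an island is not ergodic.

Consider a periodic billiard orbit without tangencies, and order its unstable multipliers so that $|\lambda_1|\ge\dots\ge|\lambda_n|>1$. It has *type $r$* if $\lambda_r=\bar\lambda_{r+1}$ is not real and no other multiplier has the same modulus. Let $\mathcal O\subset\mathcal B$ be the open set of tables with an orbit of each type $r=1,\dots,n-1$. For $N=3$, this asks for one saddle-focus orbit.

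**Theorem 1.** *Fix a profile (2). For every table in a $C^\infty$-residual subset of $\mathcal O$, the flow (1) has an island for all $\epsilon$ in an open set accumulating at $0$.*

**Theorem 2.** *(a) $\mathcal O$ is dense in $\mathcal B$ in the $C^a$ topology, for every $a<2$. (b) The $C^\infty$ closure of $\mathcal O$ contains every table whose scatterers are balls.*

**Corollary.** *For every $D\in\mathcal B$ and $a<2$ there are tables $D_\epsilon\in\mathcal B$, converging to $D$ in $C^a$, such that the flow (1) on $D_\epsilon$ has an island for every small $\epsilon$. If $D\in\mathcal O$, or if its scatterers are balls, the convergence can be taken in $C^\infty$.*

The proof uses three ideas. First, an estimate that is uniform up to grazing lets us push a scatterer onto a homoclinic orbit. Second, we join this orbit to $n-1$ excursions near saddle-foci. Each excursion controls one coefficient of the characteristic polynomial, and the tangency controls the last. Third, we choose that polynomial to be $z^{2n}-z^n+1$. The $n$-th iterate of the return map then rescales to a product of Hénon maps.

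The Hénon limit at a planar tangency goes back to [2,3]. Saddle-foci were used to produce elliptic points of four-dimensional maps in [9], and complex multipliers in every position are used to mix directions in [10]. The control of one coefficient per factor is modelled on Steinberg's cross-section [11].

## II. Billiard geometry

### A. Notation and elementary facts

A contact with the wall is a *reflection* if it is transversal and a *tangency* otherwise. An orbit without tangencies is *regular*. To *ignore* a tangency is to let nearby orbits pass through the scatterer there.

Let $\nu$ be the unit normal into $D$ and $B>0$ the curvature form. Rays near a given ray have transverse coordinates $(x,p)\in\mathbb R^{2n}$, with $\omega=dx\wedge dp$. In a frame transported along the orbit, a flight of length $\tau$ and a reflection act by

$$E_\tau=\begin{pmatrix}I&\tau I\\0&I\end{pmatrix},\qquad C(S)=\begin{pmatrix}I&0\\S&I\end{pmatrix},\quad S=2c\,\Theta^*B\Theta .$$

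Here $c$ is the cosine of the angle of incidence, and $\Theta$ projects along the ray onto the wall.

We use the following standard facts [12]. The flow is continuous and has no conjugate points. The unstable and stable spaces are graphs $p=B^ux$ and $p=-B^sx$ with $B^u,B^s>0$. Hence regular periodic orbits are hyperbolic, and regular connections between them are transverse. A cycle of such connections is shadowed by periodic orbits with any sufficiently long stays near its periodic orbits. The same holds when finitely many tangencies are ignored.

We also need three simple observations.

1. At most one path joins two given points of $\mathbb R^N$ by reflections from a given sequence of scatterers. Indeed, it is the strict minimum of the convex length function on the product of these bodies.
2. Consecutive reflection points differ modulo $\mathbb Z^N$, since the velocity between them has normal components of opposite signs at the two ends.
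3. The shortest segment between distinct lifted scatterers is a regular period-two orbit. Its multipliers are real and positive, since the numbers $(\lambda+\lambda^{-1}+2)/4$ are the eigenvalues of $(I+\tau B_1)(I+\tau B_2)$.

### B. Generic tables

The *complexity* at time $j$ is the largest number of itineraries of length $j$ that occur arbitrarily near one phase point. Its generic behaviour is listed as open in [13], so we prove what we need. The method is that of Petkov and Stoyanov [14].

**Lemma 1.** *For a residual set of tables:*

*(a) periodic orbits are regular, and every orbit has at most $2n+6$ distinct tangency points;*

*(b) a period-two orbit shares no reflection point with another periodic orbit;*

*(c) the complexity is subexponential.*

*Proof.* The 1-jet of a support function is a pair (point, normal) in $\mathbb R^N\times S^n$. By the multijet transversality theorem, for a residual set of tables the jets at $m$ distinct boundary points avoid any given semialgebraic set of codimension greater than $nm$. There are only countably many patterns of contacts, coincidences and lattice shifts, so we may treat one pattern at a time.

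(a) Take a piece of orbit that begins and ends with a reflection. Suppose it has $m$ distinct contact points on the torus. Let $t_0$ of them occur only as tangencies, and $t_1$ both as tangencies and as reflections. We count independent conditions on their jets.

Each of the $t_1$ points lies on a line through lifts of two reflection points. Neither of these is a translate of the point itself, because its normal is orthogonal to the line. Each such condition involves at most three points. So we can successively select at least $t_1/3$ conditions whose tangency point occurs in no earlier selected condition. Each confines a new position to a line, and has codimension $n$.

Each of the $t_0$ points lies on a line determined by the reflection points, and its normal is orthogonal to that line. This gives $n+1$ conditions per point.

At every reflection point, except possibly the two ends, the reflection law determines the normal from the positions. This gives $n$ conditions per point.

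The codimension is therefore at least

$$nt_1/3+(n+1)t_0+n(m-t_0-2)=nm-2n+t_0+nt_1/3 .$$

Generically, then, $t_0\le2n$ and $t_1\le6$. A periodic orbit has no ends, so the term $-2n$ is absent and $t_0=t_1=0$.

(b) Suppose the period-two orbit joins $q$ to $q'$, and another periodic orbit passes through $a,q,b$. All normals are determined by positions, which gives $nm$ conditions. In addition, the bisector of the angle $aqb$ passes through $q'$. By observation 2, $q$ can be varied with $a,b,q'$ fixed. If the last condition held for an open set of $q$, ellipsoids with foci $a,b$ would be spheres about $q'$. Then $a=b=q'$ and the orbits coincide. So the codimension exceeds $nm$.

(c) Suppose there are arbitrarily long orbit pieces, of length $j$, with at least $\eta j$ tangencies. By (a), each touches some point $z$ tangentially at least $\eta'j$ times, where $\eta'=\eta/(2n+6)$. At least $\eta'j/2-1$ of the loops between consecutive visits have length at most $2/\eta'$.

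By observation 1, the number of different loops of that length at $z$ is bounded independently of $z$. For large $j$ some loop therefore repeats. The orbit is then periodic and has a tangency, contrary to (a).

Thus pieces of length $j$ have $o(j)$ tangencies, uniformly. A nearby orbit either hits or misses the scatterer at each of them, so the complexity is $2^{o(j)}$. ∎

We use the following published results about the collision map $T$ of a finite-horizon table with subexponential complexity. The map is ergodic and satisfies Chernov's growth condition [15,16]. Consequently, in any open piece of a local unstable manifold, the points that have local stable manifolds form a set of positive volume [17]. By absolute continuity [12], these stable manifolds fill a set of positive Liouville measure.

**Lemma 2.** *For a table as in Lemma 1, let $\Sigma^u$ and $\Sigma^s$ be open pieces of local unstable and stable manifolds of periodic orbits. Let $O$ be a nonempty open set of phase points. Some regular orbit goes from $\Sigma^u$ through $O$ to $\Sigma^s$.*

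*Proof.* Let $\mathcal S$ be the singular set of $T^{\pm1}$ and $\Lambda>1$ the uniform expansion rate. The $\eta$-neighbourhood of $\mathcal S$ has measure bounded by a power of $\eta$. By Borel–Cantelli, $\operatorname{dist}(T^jy,\mathcal S)$ decays subexponentially in $|j|$ for almost every $y$. Hence

$$G=\{y:\operatorname{dist}(T^jy,\mathcal S)\ge\rho\Lambda^{-|j|}\text{ for all }j\}$$

has positive measure for some $\rho>0$. Choose a ball $O'$, of radius much smaller than $\rho$, that meets $G$ in positive measure.

By the quoted results, the stable manifold of some $x\in\Sigma^u$ contains a typical point $y$. The orbits of $x$ and $y$ converge exponentially. Thus $x$ visits $O$, and eventually $\operatorname{dist}(T^jx,\mathcal S)\ge\frac12\operatorname{dist}(T^jy,\mathcal S)$.

Take a much later time $j$ with $T^jy\in G\cap O'$. By backward contraction, $T^j\Sigma^u$ contains an uncut disc of radius $\mathrm{const}\cdot\rho$ about $T^jx$, all of whose points have visited $O$. In the same way, a preimage of $\Sigma^s$ contains such a disc centred near $O'$. One disc is dispersing and the other converging, so they intersect. ∎

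### C. Changes of curvature

We can change $B$ at finitely many points while keeping their positions and normals. This changes the derivative along an orbit without moving the orbit, as in Franks' lemma [18]. Call a periodic orbit *nonresonant* if $\lambda_1^{m_1}\cdots\lambda_n^{m_n}\ne1$ for all nonzero $m\in\mathbb Z^n$.

**Lemma 3.** *(a) Arbitrarily small changes of curvature make a given regular periodic orbit nonresonant.*

*(b) Along sufficiently many consecutive reflections at distinct points, arbitrarily small changes of curvature make the derivative range over a set with interior in $Sp(2n,\mathbb R)$.*

*Proof.* (a) The product of $\lambda^{m'}-1$, over all signed permutations $m'$ of $m$, is a polynomial in the curvatures. It suffices to show that it is not identically zero.

At each distinct reflection point $q$ take $B=\sum_a\sigma^{w_a}f_{q,a}f_{q,a}^T$. Here $f_{q,\cdot}$ is a basis, and $w_1>\dots>w_n>0$ are rationally independent. Let $M$ be the monodromy and $l$ the number of reflections.

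As $\sigma\to\infty$, the highest power in $\operatorname{tr}\wedge^sM$, $s\le n$, is $\sigma^{l(w_1+\dots+w_s)}$. Its coefficient is a product of leading $s\times s$ minors of nondegenerate pairings between the bases at consecutive points. These points are distinct, so the coefficient is nonzero for generic bases. Hence $|\lambda_a|\asymp\sigma^{lw_a}$, and no factor vanishes for large $\sigma$.

(b) The matrix $C(-I/\tau)E_\tau C(-I/\tau)$ is block anti-diagonal, so it conjugates lower block-unipotent matrices to upper ones. Up to a fixed factor, the derivative is therefore an alternating product of arbitrary lower and upper block-unipotent symplectic matrices.

These generate $Sp(2n,\mathbb R)$, so by Baire's theorem products of some fixed length fill a set with interior. The product is polynomial in the curvatures, hence a submersion on a dense set. ∎

### D. A cycle with one tangency

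**Lemma 4.** *Let the wall move with normal velocity $\phi$. Let $q_i$, $i\in\mathbb Z$, be the reflection points of a regular homoclinic orbit, continued with the wall. The transverse speed of the segment $q_0q_1$ is at most*

$$C\Big(\sum_ie^{-\vartheta|i|}\big(\phi(q_i)^2+|\nabla\phi(q_i)|^2\big)\Big)^{1/2}.\tag{3}$$

*The constants $C,\vartheta>0$ are independent of the orbit and locally uniform in the table.*

*Proof.* Let $e_i$ and $\tau_i$ be the direction and length of $q_iq_{i+1}$, and let $\Pi_i$ project orthogonally onto $e_i^\perp$. Write $\dot q_i=\eta_i+\phi_i\nu_i$ with $\eta_i$ tangent to the wall, and put

$$a_i=|\Pi_i\eta_i|=|\Pi_{i-1}\eta_i|,\qquad d_i=\Pi_i(\eta_{i+1}-\eta_i).$$

Then $c_i|\eta_i|\le a_i\le|\eta_i|$ and $|a_{i+1}-a_i|\le|d_i|$. Also $\tau_i\dot e_i=d_i+O(|\phi_i|+|\phi_{i+1}|)$. Differentiating the reflection law $e_i-e_{i-1}=2c_i\nu_i$ gives

$$(\dot e_i-\dot e_{i-1})\cdot\eta_i=2c_i(B_i\eta_i-\nabla\phi_i)\cdot\eta_i .$$

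Multiply by $w_i=e^{-\vartheta|i|}$, $\vartheta\le1$, and sum by parts. This is legitimate because the $\eta_i$ are bounded. We get

$$\sum w_i(|d_i|^2+c_ia_i^2)\le C\sum w_i\Big[\vartheta|d_i|a_{i+1}+(|d_i|+a_i+a_{i+1})(|\phi_i|+|\phi_{i+1}|+|\nabla\phi_i|)\Big].$$

By finite horizon, among any fixed large number of consecutive reflections one has $c_i$ bounded below [12, Lemma 4.1]. Since $|a_{i+1}-a_i|\le|d_i|$, the left side dominates $\sum w_i(|d_i|^2+a_i^2)$, with a constant independent of $\vartheta$. Take $\vartheta$ small and apply Cauchy–Schwarz. This bounds $a_0+a_1+|\phi_0|+|\phi_1|$ by (3). ∎

Consider a finite family of periodic orbits and connections between them. A contact point is *private* if the family meets it only once and it is isolated among the family's contact points.

Suppose the family contains a period-two orbit $P$ that shares no point with its other periodic orbits. After reversing the incoming tails in time, all tails at $P$ lie in $W^u_{\rm loc}(P)$. This manifold projects injectively to the wall. So if these tails are different orbits, all their sufficiently remote points are private.

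**Proposition 1.** *Every table in $\mathcal O$ is a $C^\infty$ limit of tables that have:*

- *a regular period-two orbit $P$ with simple multipliers;*
- *for each $r<n$, a nonresonant orbit $P_r$ of type $r$, with regular connections $P\to P_r\to P$;*
- *an orbit $\gamma$ homoclinic to $P$ with exactly one tangency.*

*The tangency point and the remote points of all $2n$ tails at $P$ are private.*

*Proof.* By Lemmas 3(a) and 1, we may assume that $P$ has simple multipliers and the table is generic. Choose $2n$ small closed discs in $W^u_{\rm loc}(P)$ with disjoint backward orbits, one for each tail. Lemma 2 gives the connections with the $P_r$, and they survive all the small perturbations below.

*Creating a tangency.* Fix a point $z$ on a scatterer $K$. Only countably many orbits from $z$ return to $z$. Since $N\ge3$, some direction $e$ tangent at $z$ gives an orbit that never returns, in either direction of time.

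By Lemma 2 there are regular homoclinic orbits $\gamma_m$, with tails in the last two discs, whose segments $q_0q_1$ approach the ray $(z,e)$ and miss $K$ by distances $b_m\to0$. Along a subsequence, each $q_i$ converges to some $q_i^\infty$. By continuity of the flow, $q_i^\infty\ne z$.

Choose $0\le\phi\le1$, equal to $1$ near $z$ and to $0$ near $q_i^\infty$ for $|i|\le I$. Then flatten $\phi$ in tiny disjoint balls, so that it is constant near $q_i^\infty$ for all $|i|\le I'$. This increases its $C^1$ norm by a factor independent of $I'$. Taking first $I$ and then $I'$ large makes (3) smaller than $\frac14$ for large $m$.

Displace the wall by $t\phi\nu$, $0\le t\le3b_m$. Its normal velocity is $\phi+O(t)$ in $C^1$. While the continuation of $\gamma_m$ stays regular, Lemma 4 shows that all its lines move with uniformly bounded speed. For large $m$, the points $q_i$ with $|i|\le I'$ therefore stay near $q_i^\infty$, and the tails stay near $P$. So (3) remains below $\frac13$, and the gap between $q_0q_1$ and $K$ shrinks at a rate of at least $\frac12$.

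Regular continuation must therefore end at some $t\le2b_m$. The lines converge at that time to a homoclinic orbit $\gamma$. It has a tangency, since otherwise it could be continued further. Its tails have moved by $O(b_m)$, so all $2n$ tails remain different.

*Keeping only one tangency.* Choose two consecutive private points in each tail of $\gamma$. The part of $\gamma$ between these pairs can be replaced by any nearby orbit piece: move the two inner points onto its end lines, and tilt the wall slightly at all four points.

We choose this piece through a nearby tangent ray $(z',e')$. The contact points of the tails and of the other orbits form a closed countable set, so we may take $z'$ outside it. As above, we may choose $e'$ so that the piece does not return to $z'$. Both conditions are open.

Each tangency defines a hypersurface in the space of rays, whose characteristic direction is $(0,\nu)$ at the point of tangency. Since there are no conjugate points, the hypersurfaces of two tangencies on one orbit are transverse. We can therefore remove the other tangencies one at a time, moving outward in time from $z'$, while keeping the one near $z'$.

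Finally, apply Lemma 3(a) to the $P_r$. Only finitely many contacts of $\gamma$ lie near their reflection points, so this can be done without moving $\gamma$. ∎

## III. Equations of motion for the smooth flow

Let $\Gamma$ be a periodic billiard orbit with one tangency, at a point $z\in\partial K$ that it does not otherwise visit. Take Cartesian coordinates $(u,x)$ at $z$, with the $u$-axis along $\Gamma$. Let $\kappa$ be the curvature of the wall in the $u$ direction. Let $L$ be the monodromy at $u=0$ with the tangency ignored. Put

$$v=(0,\nu),\qquad y(Z)=\omega(Z,v),\qquad T_kZ=Z-k\,y(Z)\,v .$$

Thus $y$ is the displacement normal to the wall, and $T_k$ is a lens of strength $k$ in that direction. Let $D_\mu$ be the table with the wall near $z$ displaced by $\mu\nu$.

We first scale the tail of the profile. Define

$$U_\epsilon(w)=\delta^{-3/2}V\big((\ell+\delta w)/\epsilon\big).$$

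For the power law, take $\ell=0$ and $\delta^{\alpha+3/2}=A\epsilon^\alpha$. Then $U_\epsilon=U=w^{-\alpha}$ on $J=(0,\infty)$.

For the other profile, take $\ell=\epsilon s$ and $\delta=\epsilon/(\beta s^{\beta-1})$, where $s\to\infty$ solves $V(s)=\delta^{3/2}$. Then

$$U_\epsilon(w)=\exp\Big(-s^\beta\big[(1+w/(\beta s^\beta))^\beta-1\big]\Big)\to U(w)=e^{-w}\quad\text{on }J=\mathbb R,$$

and $U_\epsilon\le e^{-w}$ by convexity.

In both cases the convergence is locally $C^\infty$. Each derivative of $U_\epsilon$ is uniformly $O((1+|w|)^{-1})$ on any half-line $[w_0,\infty)\subset J$.

The function $\Psi(y)=\int_{\mathbb R}U(y+\kappa\sigma^2/2)\,d\sigma$ is a positive multiple of $y^{1/2-\alpha}$ or of $e^{-y}$. So for each $k>0$ there is a unique $y_*\in J$ with $\Psi''(y_*)=k$. Set

$$g(y)=\Psi'(y_*)+ky-\Psi'(y_*+y)=g_2y^2+O(y^3),\qquad g_2\ne0 .$$

**Proposition 2.** *For each $k>0$ there are $\mu_\epsilon\to0$ with the following property. In suitable symplectic coordinates, magnified by $1/\delta$, the return map of (1) on $D_{\mu_\epsilon}$ converges to*

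$$\mathcal F(Z)=LT_k\big(Z+g(y(Z))\,v\big).\tag{4}$$

*The convergence is $C^\infty$ on compact subsets of $\{y_*+y(Z)\in J\}$.*

*Proof. Reflections.* Smooth convergence at a transversal reflection is known [19], and we recall the argument. The terms of (1) from the other scatterers tend to zero in $C^\infty$. Use as coordinates the distance $Q$ and the nearest point of the wall, and fix a large $s_0$.

For $Q\ge\epsilon s_0$ the normal momentum is bounded away from zero, so $Q$ can serve as time. Then $V(Q/\epsilon)$ is a bounded function of time alone that tends to zero pointwise. By Gronwall's inequality, the transit map converges in $C^\infty$ to that of free motion.

For $Q\le\epsilon s_0$, rescale $Q$ and time by $\epsilon$. The equations converge smoothly to $Q''=-V'(Q)$ with frozen tangential variables. This motion simply reverses the normal momentum.

*Centring.* In a thin slab $|u|\le u_0$ near $z$, use $u$ as time. The Hamiltonian becomes $-(1-|p|^2-2W)^{1/2}$, where $W$ is the potential. Define an auxiliary flow by deleting the term of $K$ in this slab. Let $\Phi_u$ be its transit map from section $0$ to section $u$, and $G$ its return map to section $0$.

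By the previous step, $G$ converges in $C^\infty$ to the billiard return map with the tangency ignored, uniformly in small $\mu$. Since $L$ is hyperbolic, $G$ has a fixed point $\zeta_{\epsilon,\mu}\to0$, continuous in $\mu$.

Define $Z_*$ by $Z_*=L(Z_*-\Psi'(y_*)v)$, and introduce $Z$ by

$$(x,p)=\zeta_{\epsilon,\mu}+\delta(Z_*+Z).$$

Along the auxiliary trajectory through $Z=0$, the signed distance $Q$ to the displaced wall has second derivative at least $\kappa/2$. Its minimum is attained at some $u_\epsilon\to0$ and equals $-\mu+o(1)$. By the intermediate value theorem, we can choose $\mu=\mu_\epsilon\to0$ so that this minimum equals $\ell+\delta y_*$.

*The tangent passage.* The true return map is conjugate to $G\circ\mathcal K$. Here $\mathcal K$ is generated, from $-u_0$ to $u_0$, by the difference of the two Hamiltonians composed with $\Phi_u$. That difference is $V(Q/\epsilon)$ times a factor that tends to $1$ in $C^\infty$ as a function of $Z$.

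Put $u=u_\epsilon+\sqrt\delta\,\sigma$ and $w=(Q-\ell)/\delta$. In the variables $(\sigma,Z)$, the Hamiltonian of $\mathcal K$ is $U_\epsilon(w)(1+o(1))$. For bounded $Z$, Taylor's formula gives

$$w\to y_*+y(Z)+\kappa\sigma^2/2,\qquad w\ge y_*+y(Z)+\kappa\sigma^2/4-o(1)(1+|\sigma|).$$

The $Z$-derivatives of $w$ are uniformly bounded and converge for each $\sigma$. Hence the Hamiltonian and its $Z$-derivatives converge pointwise and are dominated by $C/(1+\sigma^2)$.

The limiting Hamiltonians depend on $Z$ only through $y$, so they conserve $y$. By Gronwall's inequality, $\mathcal K$ converges in $C^\infty$ to $Z\mapsto Z-\Psi'(y_*+y(Z))v$. Also $G$ converges to $Z\mapsto L(Z_*+Z)-Z_*$. The composition of these limits is (4). ∎

## IV. Stability computations

### A. Long stays near a periodic orbit

Let $F$ be the return map near a regular periodic orbit with diagonalizable monodromy $M$. For $s\le n$ put $\rho=|\lambda_1\cdots\lambda_s|$ and $\hat M=\rho^{-1}\wedge^sM$. Let $\mathcal E$ be the spectral subspace of $\hat M$ for the eigenvalues of modulus one, and $\pi$ the spectral projection.

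**Lemma 5.** *Consider orbit pieces that make $j\to\infty$ turns near the periodic orbit, with ends converging to $\zeta^+\in W^s_{\rm loc}$ and $\zeta^-\in W^u_{\rm loc}$. Along them*

$$\rho^{-j}\wedge^sDF^j=\mathcal X\hat M^j\mathcal Y+o(1).$$

*Here $\mathcal Y:\wedge^s\mathbb R^{2n}\to\mathcal E$ is onto and depends only on $\zeta^+$, and $\mathcal X:\mathcal E\to\wedge^s\mathbb R^{2n}$ is injective and depends only on $\zeta^-$.*

*Proof.* The $i$-th normalized factor is $\hat M+O(\theta^{\min(i,j-i)})$ for some $\theta<1$, and the positive powers of $\hat M$ are bounded. So replacing all but the first and last $m$ factors by $\hat M$ costs $O(\theta^m)$. For the same reason, the limits

$$\mathcal Y=\lim_m\hat M^{-m}\pi\,\rho^{-m}\wedge^sDF^m(\zeta^+),\qquad\mathcal X=\lim_m\rho^{-m}\wedge^sDF^m(F^{-m}\zeta^-)\,\hat M^{-m}|_{\mathcal E}$$

exist. In a small neighbourhood of the orbit they are close to $\pi$ and to the inclusion of $\mathcal E$. Now let $j\to\infty$ and then $m\to\infty$. ∎

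Suppose the orbit is nonresonant, or its multipliers are simple and positive. If $\lambda_s=\bar\lambda_{s+1}$, then $\mathcal E$ is a plane and $\hat M$ rotates it. Otherwise $\mathcal E$ is a line and $\hat M=\pm1$ on it. By Kronecker's theorem, the rotations $\hat M^j$ for the different $s$ can approach any prescribed rotations simultaneously, along even $j\to\infty$.

Moreover, every nonzero vector in $\mathcal X\mathcal E$ is decomposable and isotropic, and so is every nonzero functional $f\circ\mathcal Y$. Indeed, they are limits of symplectic images of such objects. For $P$, as $s$ varies, they form complete isotropic flags.

### B. Prescribing the multipliers

**Proposition 3.** *Every table of Proposition 1 is a $C^\infty$ limit of tables having an orbit $\Gamma_j$ as in Section III, such that $L_jT_{k_j}$ has characteristic polynomial*

$$\chi(z)=z^{2n}-z^n+1 .$$

*The numbers $k_j$ and $\kappa_j$ stay in a compact subset of $(0,\infty)$, and all unstable multipliers of $L_j$ tend to infinity.*

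*Proof.* There are $n$ loops at $P$. For $r<n$, loop $r$ visits $P_r$. Loop $n$ is $\gamma$, with $T_k$ inserted at the tangency. The spaces $\mathcal E$ of $P$ are lines. So, in the limit of long stays, Lemma 5 assigns a number $\Delta_{s,r}$ to loop $r$ in the $s$-th exterior power. We arrange that $\Delta_{r,r}$ changes sign while the other $\Delta_{s,r}$ do not vanish.

*Loops $r<n$.* Here $\Delta_{s,r}=f_s(R_s\xi_s)$. The vector $\xi_s$, in the space $\mathcal E$ of $P_r$, comes from the connection $P\to P_r$. The functional $f_s$ comes from the return connection. The map $R_s$ is a rotation that we may choose freely when $\dim\mathcal E=2$, and is $1$ otherwise.

Apply Lemma 3(b) to blocks of private points on both connections. The symplectic group is transitive on isotropic $s$-planes. So for every functional $f\ne0$, the number $f(\xi_s)$ is a nonzero polynomial in the curvatures of the first block. The same holds for $f_s$ and the second block. After a small change of curvature, all $\xi_s$ and $f_s$ are nonzero. Also, the direction of $\xi_r$ in its plane is not locally constant.

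For $s\ne r$ choose $R_s$ so that $\Delta_{s,r}\ne0$. Take a path of curvatures, with parameter $t_r\in[-1,1]$, so short that these inequalities persist, and with $\xi_r(-1)$ and $\xi_r(1)$ not parallel. Then choose $R_r$ so that $\Delta_{r,r}$ has opposite signs at $t_r=\pm1$.

*Loop $n$.* Since $T_k-I$ has rank one, $\Delta_{s,n}=a_s+kb_s$. Up to a nonzero factor,

$$\Delta_{n,n}=\det(B^u+B^s-k\nu\nu^T).$$

This has a simple zero at $k_*=1/\big(\nu\cdot(B^u+B^s)^{-1}\nu\big)>0$.

We need $a_sb_n-a_nb_s\ne0$ for $s<n$. This expression is a polynomial in the derivatives along two private blocks, one on each side of the tangency. To see that it is nonzero, take an orthonormal basis $e_1,\dots,e_n=\nu$. The symplectic group is transitive on complete isotropic flags. So we can send the incoming flag to that of the vectors $(e_i,0)$, and the outgoing flag to that of the functionals $e_i\cdot(x+p)$. Up to nonzero factors, this gives $\Delta_{s,n}=1$ for $s<n$ and $\Delta_{n,n}=1-k$.

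By Lemma 3(b), a small change of curvature therefore gives $\Delta_{s,n}\ne0$ for all $s<n$ on a short closed interval $I$ centred at $k_*$.

*Closing the cycle.* Ignore the tangency, and let $\Gamma_j(t)$ be the periodic orbit that follows the $n$ loops in turn. It makes $j$ turns near $P$ between loops. Its stays near the $P_r$ are even, tend to infinity, and realize the chosen rotations in the limit. Place the section and $T_k$ where it comes closest to the ignored scatterer, in signed distance. By Lemma 5 there are $\rho_{s,j}\to\infty$ with

$$\rho_{s,j}^{-1}\operatorname{tr}\wedge^s\big(L_j(t)T_k\big)\longrightarrow\Delta_{s,n}(k)\prod_{r<n}\Delta_{s,r}(t_r),$$

uniformly on the box $[-1,1]^{n-1}\times I$. The $s$-th limit has opposite strict signs on the $s$-th pair of faces.

By the Poincaré–Miranda theorem, for large $j$ the $n$ traces take any prescribed values at some point of the box. These traces determine the characteristic polynomial of a symplectic matrix, so we obtain $\chi$.

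A normal displacement of the wall near the private tangency point, of size tending to zero, makes $\Gamma_j$ exactly tangent without changing $L_j$ or $T_k$. The unstable multipliers of $L_j$ tend to infinity by uniform hyperbolicity. ∎

### C. The Hénon limit and the invariant tori

Consider the area-preserving Hénon map $h(a,b)=(b,\,b-a+b^2)$, and the map

$$\mathcal H(w_1,\dots,w_n)=(w_2,\dots,w_n,h(w_1))$$

of $(\mathbb R^2)^n$, with the standard form $\omega_*$. Then $\mathcal H^n=h\times\dots\times h$.

**Lemma 6.** *Every symplectic map that is sufficiently $C^\infty$-close to $\mathcal H$ on the unit ball has an elliptic fixed point with simple multipliers. Some iterate has a set of invariant tori of positive measure, whose orbits stay in the ball.*

*Proof.* The matrix $M_*=D\mathcal H(0)$ has characteristic polynomial $\chi$. Its roots are simple and lie on the unit circle, which gives the first claim.

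Orbits of $h$ satisfy $a_{i+1}+a_{i-1}=a_i+a_i^2$. Substituting

$$a_i=\rho\cos i\theta+\rho^2\big(\tfrac12-\tfrac14\cos2i\theta\big)+O(\rho^3)$$

gives $2\cos\theta=1+\frac34\rho^2+\dots$. The angle $\pi/3$ has no resonance of order at most four. So the Birkhoff normal form of $h$ is $w\mapsto e^{i(\pi/3+\tau|w|^2)}w+O(|w|^4)$ with $\tau\ne0$.

After magnification by $1/\rho$, the iterate $h^{6\lfloor\rho^{-2}\rfloor}$ converges in $C^\infty$ on compact sets to $w\mapsto e^{6i\tau|w|^2}w$ as $\rho\to0$. The product of $n$ copies of this map is integrable, with nondegenerate twist on $1\le|w_i|\le2$. By the KAM theorem [20], every exact symplectic map that is close enough to it in a sufficiently high $C^r$ norm has invariant tori of positive measure. Exactness holds here because the maps are defined on a polydisc. Fix $\rho$ small, and then take the perturbation of $\mathcal H$ small. ∎

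*Proof of Theorem 1.* Take the orbits of Proposition 3, drop the index $j$, and put $M=LT_k$. Since $L=M+k\,(Mv)\,y$ is a rank-one perturbation of $M$,

$$\sum_{i\ge1}\omega(M^iv,v)\,z^{-i}=y\big((z-M)^{-1}Mv\big)=\frac{\chi(z)-\det(z-L)}{k\,\chi(z)} .\tag{5}$$

As $L$ is hyperbolic, the right side has $2n$ poles. Hence $v$ is a cyclic vector for $M$.

Let $\Xi=(-1)^{n+1}\lambda_1\cdots\lambda_n/k$, where the $\lambda_a$ are the unstable multipliers of $L$. They all tend to infinity, and

$$\det(z-L)=z^n\prod_a\big(z+z^{-1}-\lambda_a-\lambda_a^{-1}\big).$$

So $|\Xi|\to\infty$, and (5) divided by $\Xi$ converges coefficientwise to $z^n/\chi(z)$.

The model map has the same structure. With $v_*=((-1,0),0,\dots,0)$,

$$\mathcal H(\zeta)=M_*\big(\zeta+\omega_*(\zeta,v_*)^2v_*\big),\qquad\sum_{i\ge1}\omega_*(M_*^iv_*,v_*)\,z^{-i}=\frac{z^n}{\chi(z)} .$$

Identify the two spaces by $M^iv\mapsto M_*^iv_*$ for $0\le i<2n$. Then $M=M_*$ and $v=v_*$. The numbers $\omega(M^iv,v)$ determine the invariant form $\omega$, so $\tilde\omega=\omega/\Xi$ converges to $\omega_*$.

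In the variable $\zeta=g_2\Xi^2Z$ we have $y(Z)=\tilde\omega(\zeta,v_*)/(g_2\Xi)$. The map (4) becomes

$$\zeta\mapsto M_*\big(\zeta+\tilde\omega(\zeta,v_*)^2v_*\big)+O(|\Xi|^{-1}),$$

with the error bounded in every $C^r$ norm on bounded sets. A linear change of variables close to the identity turns $\tilde\omega$ into $\omega_*$. Thus $\mathcal F$ converges to $\mathcal H$ as $j\to\infty$.

Fix a large $j$. By Proposition 2 and Lemma 6, the flow on $D_{\mu_\epsilon}$ has an island for every small $\epsilon$. The tables $D$ obtained in this way are $C^\infty$-dense in $\mathcal O$.

The closeness to $\mathcal H$ required in Lemma 6 is an open condition on the pair (table, $\epsilon$). Hence, for each $m$, the tables that satisfy it for some $\epsilon<1/m$ form an open dense subset of $\mathcal O$. The intersection of these sets is the required residual set. ∎

### D. Tables with saddle-foci

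*Proof of Theorem 2(a).* Start with a table as in Lemma 1. For each $r<n$, Lemma 2 gives three orbits homoclinic to a period-two orbit, with all tails different. Two of the three loops have numbers of reflections of the same parity. A periodic orbit shadowing these two has an even number of reflections. With long stays it has five consecutive points that are private in the family of all $n-1$ such orbits.

Change the curvature at these five points so that their matrices $S$ become $\sigma S_1,\dots,\sigma S_5$, with $S_i>0$. As $\sigma\to\infty$, the unstable multipliers divided by $\sigma^5$ tend to a positive multiple of the eigenvalues of $YS_5\cdots S_1$. Here $Y$ is the momentum-to-position block of the derivative along the rest of the orbit.

We have $\det Y>0$, because there are no conjugate points and the number of reflections is even. Every real matrix with positive determinant is a product of five positive definite matrices [21]. So we can make the orbit have type $r$.

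For large $\sigma$ the curvature only increases. It remains to realize an increase by a $C^a$-small perturbation, and it suffices to add a rank-one form $b\,\xi\xi^T$ with $b>0$.

Write the wall locally as the graph of a convex function, and add $\psi(x)f(\xi\cdot x)$. Here $\psi$ is a fixed cutoff, and

$$f(0)=f'(0)=0,\qquad 0\le f''\le f''(0)=b,\qquad|f'|\le\eta .$$

The added Hessian is $\psi f''\xi\xi^T+O(\eta)$, so the curvature stays positive for small $\eta$. The perturbation is $O(\eta)$ in $C^1$ and bounded in $C^2$. It therefore tends to zero in $C^a$ for every $a<2$. ∎

*Proof of Theorem 2(b).* Join two lifted balls when the shortest segment between them touches no third ball. If it does touch a third, that ball is closer to both. By induction on distance, the resulting graph is connected. The fundamental group of its quotient by $\mathbb Z^N$ maps onto $\mathbb Z^N$, so the quotient has at least $N$ edges. We can thus assign a different regular period-two orbit $P^r$ to each $r<n$.

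Consider the nearby tables for which the endpoints of all $P^r$ remain umbilic. Lemma 1 holds generically in this class too. Its proof needs only families of tables that vary the positions and normals at given distinct points freely. Umbilicity can be restored in such a family by changing only the curvature at the endpoints.

Take such a generic table. The monodromy of $P^r$ is a scalar $\lambda$ on its unstable space, which we identify with the space of displacements $x$. Lemma 5 with $s=1$ assigns an invertible $n\times n$ matrix to each homoclinic loop. Among three loops with different tails, two have a product $Y$ with positive determinant. By Lemma 3(b), small changes at private points make $Y$ range over an open set.

Change the curvature at one endpoint of $P^r$ by $S/j$, with $S$ symmetric. The monodromy splits along the eigenvectors of $S$. So on the unstable space, its $j$-th power divided by $\lambda^j$ tends to $e^{cS}$, for a constant $c>0$.

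Follow the two loops with stays of $j$ and $\lfloor\sqrt j\rfloor$ turns. The proof of Lemma 5 still applies, since the normalized powers up to $j$ stay bounded. The normalized unstable multipliers converge to the eigenvalues of $e^{cS}Y$. These are the roots of $\det(Y-zG)$, where $G=e^{-cS}$ is an arbitrary positive definite form.

It remains to choose $G$, for a dense set of $Y$. Regard $Y$ as a bilinear form.

First we find a plane $\Pi$ and a form $G_\Pi>0$ such that $\det(Y|_\Pi-zG_\Pi)$ has non-real roots. For generic $Y$ the symmetric part is nondegenerate and the skew part is nonzero. If the symmetric part is definite on some plane, choose such a plane on which the skew part is nonzero, and let $G_\Pi$ be plus or minus the symmetric part. Otherwise $n=2$ and the symmetric part is indefinite. In that case choose $G_\Pi$ with $\operatorname{tr}G_\Pi^{-1}Y=0$, and use $\det Y>0$.

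Next choose a subspace $F$ of dimension $r-1$ with $Y(F,\Pi)=0$. After a small change of $Y$, the restriction $Y|_F$ is nondegenerate. Write $\mathbb R^n=F\oplus\Pi\oplus F'$ and take $G=\eta I\oplus G_\Pi\oplus\eta^{-1}I$. As $\eta\to0$, exactly $r-1$ roots tend to infinity, two tend to the non-real pair, and the rest tend to zero.

For small $\eta$ and large $j$, the orbit therefore has type $r$. The perturbations are $O(1/j)$ in $C^\infty$ and can be made for all $r$ at once. ∎

*Proof of the Corollary.* Section IV.C gives a $C^\infty$-dense set of tables in $\mathcal O$ for which the assertion holds with $D_\epsilon=D_{\mu_\epsilon}$. By Theorem 2, $D$ is a limit of such tables in the stated topology. Move along this approximating sequence sufficiently slowly as $\epsilon\to0$. ∎

## V. Concluding remarks

By Lemma 1 and [15,16], the generic tables of Theorem 1 are ergodic as billiards. Their soft versions nevertheless fail to be ergodic on infinitely many intervals of $\epsilon$, with the geometry and the profile held fixed.

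The proof also bounds the size of the islands from below. Along the families $D_{\mu_\epsilon}$, the tori have measure at least $\mathrm{const}\cdot\delta^{2N-2}$. Here $\delta\asymp\epsilon/\sqrt{|\log\epsilon|}$ for the Gaussian wall, and $\delta\asymp\epsilon^{\alpha/(\alpha+3/2)}$ for the power law. The constant depends on the orbit and may be very small.

We have not shown that $\mathcal O$ is $C^\infty$-dense in $\mathcal B$. That would extend Theorem 1 to a residual set of all finite-horizon tables, and it is a question about hard billiards alone. For $N=3$ it asks whether a generic table has one saddle-focus periodic orbit. The hard-sphere gas, whose scatterers are only semi-dispersing, is also outside the scope of these results.
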